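\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\cG}{{\cal G}}
\newcommand{\cM}{{\cal M}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{One-loop effective action for non-local Gauss-Bonnet gravity\\
on the de Sitter, $\CP$ and Nariai instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the on-shell one-loop effective action of non-local Gauss-Bonnet gravity, and of the
scalar-Gauss-Bonnet theories which localize it, on all three simply connected homogeneous instantons
with positive curvature: $S^4$, $\CP$ and $S^2\times S^2$. The mixing between the scalar and the
graviton is kept to all orders in the coupling. The partition function is that of Einstein gravity
times the determinant of one gauge-independent operator, whose spectrum is found in closed form.
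This gives the phase, the logarithmic divergence and the finite part. On $S^4$ it corrects the
published on-shell determinant. On $S^2\times S^2$ the operator is not of Laplace type, and beyond
a critical coupling it has infinitely many negative modes. Below that coupling, positivity on the
constant mode implies positivity on all modes. The coupled quasinormal frequencies of the Nariai
space-time are also obtained, and the calculation is extended to general form factors and to
multi-scalar models.
\end{abstract}

\maketitle

\section{Introduction}

Non-local corrections to the Einstein action are one of the proposed gravitational origins of cosmic
acceleration \cite{DW}. In the models of Ref.~\cite{CENO} the inverse d'Alembertian acts on the
Gauss-Bonnet (GB) invariant. An auxiliary scalar turns them into scalar-GB gravity \cite{NOS}.
Cognola, Elizalde, Nojiri, Odintsov and Zerbini \cite{CENOZ} quantized this theory at one loop on the
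four-sphere. Their off-shell expression depends on the gauge, and their on-shell expression omits the
terms which mix the scalar with the metric. They left the calculation for multi-scalar models open.
The classical stability of the de Sitter solutions under homogeneous perturbations was later
settled in Ref.~\cite{PSTV}.

For Einstein gravity much more is known. The one-loop partition function has been evaluated on $S^4$
\cite{GP,CD,FT,ADLS}, on the instanton $S^2\times S^2$ associated with black hole nucleation
\cite{GinP,VW}, and on $\CP$ \cite{ABBD}. Its phase has been determined on general Einstein manifolds
\cite{Pol,IMS,ST}. In these calculations matter fields, when present, decouple from the graviton at
quadratic order. A GB coupling spoils this. If the Weyl tensor does not vanish, the scalar mixes with
the transverse traceless modes as well as with the conformal one. Existing work near this problem
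treats a constant GB coefficient at tree level \cite{Par}, spherical perturbations of the Nariai
solution in $f(\cG)$ gravity \cite{SMMO}, and the short-wavelength limit of the mixing
\cite{Reall,BSYG}. We know of no one-loop calculation on $\CP$ or $S^2\times S^2$ which includes it.

In this paper the mixing is solved exactly on all three instantons. The main results are the
factorization (\ref{fact}), the spectra (\ref{KS})--(\ref{KN}) and the effective action
(\ref{Gamma})--(\ref{BN}). From them we derive the complete count of negative modes and a critical
coupling for the Nariai instanton. We then find the coupled Lorentzian spectrum, and treat the
other non-local models. The Einstein factor is taken from the literature.

\section{Non-local Gauss-Bonnet gravity and its homogeneous instantons}

We use the Euclidean weight $e^{-I}$, write $\Delta=-\nabla^2$, and start from
\begin{equation}\label{action}
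I=\frac1{16\pi G_N}\int d^4x\sqrt g\,\left[-R+a\,g^{ij}\partial_i\phi\,\partial_j\phi+V(\phi)-f(\phi)\,\cG\right],
\end{equation}
where $\cG=R_{ijkl}R^{ijkl}-4R_{ij}R^{ij}+R^2$. This is the action of Ref.~\cite{CENOZ}, up to the
overall sign convention. We take $a>0$ unless stated otherwise. For $f=\phi$ and
$V=2\La_0+am^2\phi^2$, elimination of $\phi$ gives the non-local action
\begin{equation}\label{nl}
I_{\rm nl}=\frac1{16\pi G_N}\int d^4x\sqrt g\,\left[-R+2\La_0-\frac1{4a}\,\cG\,(\Delta+m^2)^{-1}\cG\right].
\end{equation}

In a homogeneous solution $\phi=\phi_0$ is constant, and the GB term drops out of the metric
equation. The field equations become
\begin{equation}\label{bg}
R_{ij}=\La g_{ij}\,,\qquad V=2\La\,,\qquad V'=f'\,\cG\,.
\end{equation}
From now on $V$, $f$ and their derivatives are evaluated at $\phi_0$. By Jensen's theorem
\cite{Jensen}, a simply connected homogeneous Einstein four-manifold $\cM$ is a symmetric space. For
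$\La>0$ this leaves $S^4$, $\CP$ and $S^2\times S^2$. We write $\cG=\gamma\La^2$ and
${\rm Vol}(\cM)=16\pi^2v/\La^2$. These constants are listed in Table~\ref{tab}, with the eigenvalues
$\la$ of $\Delta$ and their degeneracies $d$.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\cM$ & $\gamma$ & $v$ & $\la/\La$ & $d$ & $D$ & $B_E$ & $p_\cM$\\
\hline
$S^4$ & $8/3$ & $3/2$ & $l(l+3)/3$ & $(l+1)(l+2)(2l+3)/6$ & $10$ & $-571/45$ & $i^6$\\
$\CP$ & $16/3$ & $9/8$ & $2l(l+2)/3$ & $(l+1)^3$ & $8$ & $-359/60$ & $i$\\
$S^2\times S^2$ & $8$ & $1$ & $l_1(l_1+1)+l_2(l_2+1)$ & $(2l_1+1)(2l_2+1)$ & $6$ & $-98/45$ & $1$\\
\end{tabular}
\end{ruledtabular}
\caption{The three instantons. The last three columns refer to the Einstein factor (\ref{ZE}).}
\label{tab}
\end{table}

The Euler number is $\gamma v/2$, so the classical action is
\begin{equation}\label{I0}
I_0=\frac{4\pi v}{G_N}\,U(\phi_0)\,,\qquad U=-\frac1V-\frac\gamma4\,f\,.
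\end{equation}
The last two equations in (\ref{bg}) imply $U'=0$. Each manifold therefore has its own values of
$\phi_0$ and $\La$. For $S^4$, $U$ is the effective potential of Ref.~\cite{PSTV}. Two mass
parameters will appear:
\begin{equation}\label{M}
M=\frac12\left(V''-f''\cG\right),\qquad
M_*=\frac12V^2U''=M-\frac{V'^2}V=M-\frac12\gamma^2f'^2\La^3 .
\end{equation}

\section{Mixing between the scalar and the graviton}\label{mix}

Let $g_{ij}\to g_{ij}+h_{ij}$ and $\phi=\phi_0+\varphi$. In four dimensions
\begin{equation}
\delta(\sqrt g\,\cG)=-4\sqrt g\,P^{ikjl}\nabla_k\nabla_lh_{ij}\,,
\end{equation}
where $P$ is the double dual of the Riemann tensor. It is divergence free, and it equals the Riemann
tensor on an Einstein manifold. The term $f(\phi_0)\int\sqrt g\,\cG$ is topological. Using
$V'=f'\cG$ in the term $\frac12V'\varphi\tr h$, we find the quadratic action
\begin{equation}\label{I2}
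16\pi G_N\,I_2[h,\varphi]=I_E[h]+\int d^4x\sqrt g\,\left[\varphi(a\Delta+M)\varphi+f'\,h^{ij}(J\varphi)_{ij}\right],
\end{equation}
with
\begin{equation}
(J\varphi)_{ij}=4(T\varphi)_{ij}+\tfrac12\,\cG\,g_{ij}\,\varphi\,,\qquad
(T\varphi)_{ij}=R_{ikjl}\nabla^k\nabla^l\varphi\,.
\end{equation}
Here $I_E$ is the quadratic Einstein action with cosmological constant $\La$. Decompose
$h_{ij}=\psi_{ij}+\sigma g_{ij}+2\nabla_{(i}\xi_{j)}$, with $\psi$ transverse and traceless (TT).
Then \cite{VW,IMS}
\begin{equation}\label{IE}
I_E=\int d^4x\sqrt g\,\left[\tfrac14\,\psi^{ij}(\Delta_L-2\La)\psi_{ij}-\tfrac12\,\sigma(3\Delta-4\La)\sigma\right],
\end{equation}
where $\Delta_Lh_{ij}=-\nabla^2h_{ij}+2\La h_{ij}-2R_{ikjl}h^{kl}$ is the Lichnerowicz Laplacian.

The source $J$ has two properties which make the problem solvable. First, it is transverse. The
Ricci identity and the four-dimensional Einstein identity
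$R_{iklm}R_j{}^{klm}=\frac14\cG\,g_{ij}$ give
$\nabla^i(T\varphi)_{ij}=-\frac18\cG\,\nabla_j\varphi$, so that $\nabla^i(J\varphi)_{ij}=0$.
Second,
\begin{equation}\label{inter}
\Delta_LJ=J\Delta\,.
\end{equation}
Indeed, $\Delta_L\nabla\nabla\varphi=\nabla\nabla\Delta\varphi$ on any Einstein manifold. On a
symmetric space the Riemann tensor is parallel, so contraction with it commutes with each term of
$\Delta_L$.

Let $Y$ be a real harmonic with $\Delta Y=\la Y$ and unit $L^2$ norm. On $S^2\times S^2$ we take a
product of harmonics, with $\la=\la_1+\la_2$ and $\la_i=\La\,l_i(l_i+1)$. We have
\begin{equation}
\tr JY=t\,Y\,,\qquad t=2\cG-4\La\la\,.
\end{equation}
The tensor $SY=\nabla\nabla Y+(\la-\La)gY$ is transverse, with trace $(3\la-4\La)Y$. For
$3\la\ne4\La$, the tensor
\begin{equation}
J^{TT}=JY-\frac t{3\la-4\La}\,SY
\end{equation}
is therefore TT, and by (\ref{inter}) it is an eigentensor of $\Delta_L$ with eigenvalue $\la$.
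Transversality gives $\langle JY,SY\rangle=(\la-\La)t$ and $\|SY\|^2=(\la-\La)(3\la-4\La)$. Hence
\begin{equation}\label{JTT}
\|J^{TT}\|^2=N+\frac{t^2(\la-2\La)}{2(3\la-4\La)}\,,\qquad
N\equiv\|JY\|^2-\frac{t^2}2=16\|TY\|^2+4\cG\La\la-\cG^2-8\La^2\la^2 .
\end{equation}

It remains to compute $\|TY\|^2$. Put $H=\nabla\nabla Y$, for which Bochner's formula gives
$\|H\|^2=\la(\la-\La)$. On $S^4$ one has $TY=-\frac\La3(\la gY+H)$. On $S^2\times S^2$ the tensor
$TY$ is block diagonal, with blocks $-\La(\la_ig^{(i)}Y+H^{(i)})$, where $H^{(i)}$ is the Hessian
along the $i$-th sphere and $\|H^{(i)}\|^2=\la_i(\la_i-\La)$. On $\CP$, with K\"ahler form $\Omega$,
\begin{equation}
R_{ikjl}=\frac\La6\left(g_{ij}g_{kl}-g_{il}g_{kj}+\Omega_{ij}\Omega_{kl}-\Omega_{il}\Omega_{kj}+2\Omega_{ik}\Omega_{jl}\right),
\qquad TY=\frac\La6\left(-\la gY-H+3H^\Omega\right).
\end{equation}
Here $H^\Omega_{ij}=\Omega_{ik}\Omega_{jl}H^{kl}$ has the same norm and trace as $H$. One integration
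by parts, with $\frac12\Omega^{ik}R_{iklm}=\La\Omega_{lm}$, gives
$\langle H,H^\Omega\rangle=\La\la$. Altogether,
\begin{align}
S^4:&\quad \|TY\|^2=\tfrac19\La^2\la(3\la-\La)\,,
 &N&=-\tfrac83\La^2\left(\la-\tfrac43\La\right)(\la-2\La)\,,\nonumber\\
\CP:&\quad \|TY\|^2=\tfrac12\La^2\la^2-\tfrac49\La^3\la\,,
 &N&=\tfrac{128}9\La^3(\la-2\La)\,,\label{N}\\
S^2\times S^2:&\quad \|TY\|^2=\La^2\left(\la_1^2+\la_2^2-\La\la\right),
 &N&=8\La^2\left[(\la+4\La)(\la-2\La)-4\la_1\la_2\right].\nonumber
\end{align}
The same integrations by parts show that orthogonal harmonics give orthogonal sources.

We can now complete the square in (\ref{I2}). For $\varphi=Y$ the action is stationary in $h$ at
\begin{equation}\label{hstar}
h_*[Y]=-\frac{2f'}{\la-2\La}\,J^{TT}+\frac{f'\,t}{3\la-4\La}\,gY\,.
\end{equation}
Extending $h_*$ by linearity, we obtain
\begin{equation}\label{square}
16\pi G_N\,I_2\big[h+h_*[\varphi],\varphi\big]=I_E[h]+\int d^4x\sqrt g\,\varphi K\varphi\,,\qquad
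K=a\Delta+M-f'^2\,\Sigma\,.
\end{equation}
The operator $\Sigma$ is diagonal on the harmonics, with eigenvalues
\begin{equation}\label{Sigma}
\Sigma=\frac{\|J^{TT}\|^2}{\la-2\La}-\frac{t^2}{2(3\la-4\La)}=\frac N{\la-2\La}\,.
\end{equation}

Two values of $\la$ need separate treatment. The value $4\La/3$ occurs only for $l=1$ on $S^4$.
There $H=-\frac\La3gY$ and $JY=0$, so $h_*=0$ and $\Sigma=0$, in agreement with the last expression
in (\ref{Sigma}). The value $2\La$ occurs for $l=1$ on $\CP$ and for $(l_1,l_2)=(1,0),(0,1)$ on
$S^2\times S^2$. In both cases $N=0$, and (\ref{JTT}) shows that $J^{TT}=0$. The first term of
(\ref{hstar}) is then absent, and $\Sigma=-t^2/4\La$. This equals $-16\La^3/9$ on $\CP$ and
$-16\La^3$ on $S^2\times S^2$.

With the help of (\ref{M}), the complete spectrum of $K$ is
\begin{align}
S^4:&\qquad K=\left(a+\tfrac83f'^2\La^2\right)\la+M_*\,,\label{KS}\\
\CP:&\qquad K=a\la+M_*+16f'^2\La^3\,\delta_{l1}\,,\label{KC}\\
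S^2\times S^2:&\qquad K=\left(a-8f'^2\La^2\right)\la+M_*+32f'^2\La^2\,Q\,,\label{KN}
\end{align}
where
\begin{equation}
Q=\frac{\la_1\la_2}{\la-2\La}\quad(\la\neq2\La)\,,\qquad Q=2\La\quad(\la=2\La)\,.
\end{equation}
Note that $Q\ge0$ on every mode. No expansion in $f'$ has been made.

\section{One-loop effective action on the three instantons}

Since $\phi_0$ is constant, $\varphi$ is invariant under linearized diffeomorphisms. The ghosts and
the volume of the isometry group are thus the same as in Einstein gravity. Take any gauge-fixing term
quadratic in
\begin{equation}
\chi_k[h]=\nabla^jh_{jk}-\frac{1+\rho}4\,\nabla_k\tr h\,,
\end{equation}
as in Ref.~\cite{CENOZ}. Adding a multiple of the pure gauge mode $\nabla\nabla Y$ to $h_*[Y]$ does
not affect (\ref{square}). We have
\begin{equation}
\chi_k[gY]=-\rho\,\nabla_kY\,,\qquad
\chi_k[\nabla\nabla Y]=\left[\La-\tfrac14(3-\rho)\la\right]\nabla_kY\,,\qquad \chi_k[J^{TT}]=0\,.
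\end{equation}
The multiple can be chosen so that $\chi_k[h_*]=0$, provided the scalar ghost operator has no zero
mode, which is the usual condition on $\rho$. The shift in (\ref{square}) then leaves the
gauge-fixing term unchanged.

This shift is real, has unit Jacobian and preserves the eigenspaces of the Laplacians. If all fields
are cut off at a common eigenvalue, it is a change of variables in a finite-dimensional Gaussian
integral. We define that integral by $1/G_N\to(1-i\epsilon)/G_N$, so that each negative direction
gives a factor $-i$ \cite{IMS}. For every value of the cutoff we then have
\begin{equation}\label{fact}
Z[\cM]=e^{-I_0}\,Z_E[\cM;\La]\;(-i)^n\,\left|\Det(K/\mu^2)\right|^{-1/2}.
\end{equation}
Here $Z_E$ is the one-loop factor of Einstein gravity, $n$ is the number of negative eigenvalues of
$K$, and $\mu$ is the scale in the measure. We assume that $K$ has no zero eigenvalue. The gauge
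parameters do not enter $K$.

The renormalized Einstein factor is known \cite{VW,ADLS,ABBD}:
\begin{equation}\label{ZE}
Z_E=c_\cM\,p_\cM\,(G_N\La)^{D/2}\left(\mu^2/\La\right)^{B_E/2}.
\end{equation}
In this formula $c_\cM$ is a positive number independent of the couplings, $D$ is the dimension of
the isometry group, and $B_E=v(212\gamma-2088)/180$ \cite{CD}. The phase $p_\cM$ is that of
Refs.~\cite{IMS,ST}. The values are in Table~\ref{tab}.

We next count the negative modes. On $S^4$ and $\CP$ the eigenvalues of $K$ tend to $+\infty$, and
the smallest is $M_*$. On $S^2\times S^2$ the behaviour depends on
\begin{equation}
b=\frac{8f'^2\La^2}a\,.
\end{equation}
For $b<1$, the inequality $Q\geq0$ gives $K\ge a(1-b)\la+M_*$, with equality on the constant mode.
Hence, {\it on $S^4$, on $\CP$, and on $S^2\times S^2$ with $b<1$, the number $n$ is finite, and it
vanishes if and only if $M_*>0$.} For $M_*>0$ the phase is exactly that of Einstein gravity. In
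particular the Nariai instanton then acquires no negative mode in addition to the one found by
Ginsparg and Perry \cite{GinP}.

For $b\geq1$ this fails. At large $\la$,
\begin{equation}\label{symbol}
K=a\la\left[1-b\left(\frac{\la_1-\la_2}{\la_1+\la_2}\right)^2\right]+O(1)\,.
\end{equation}
At $b=1$ the whole tower $l_2=0$, $l_1\geq2$ has the eigenvalue $M_*$. For $b>1$ the eigenvalues tend
to $-\infty$ along $l_2=0$ and to $+\infty$ along $l_1=l_2$. Thus {\it for $b\geq 1$ the operator
$K$ is not elliptic, and for $b>1$ it has infinitely many eigenvalues of each sign}, whatever the
value of $M_*$. Unlike the conformal factor problem, this cannot be cured by rotating the contour of
$\varphi$ as a whole. The case $a=0$, $f'\neq0$, which contains $f(\cG)$ gravity, also has infinitely
many negative modes on $S^2\times S^2$, although its kinetic term on $S^4$ is positive.

In the rest of this section we take $b<1$ on $S^2\times S^2$. Let $A$ be the coefficient of $\la$ in
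(\ref{KS}), (\ref{KC}) or (\ref{KN}), and define
\begin{equation}
x=\frac{M_*}{A\La}\,,\qquad \hat K=\frac K{A\La}\,,\qquad \zeta(s)=\sum d\,|\hat K|^{-s}\,,\qquad B=\zeta(0)\,.
\end{equation}
We renormalize the last factor of (\ref{fact}) with this zeta function. Writing
$Z=p_\cM(-i)^ne^{-\Gamma}$, we arrive at the effective action
\begin{equation}\label{Gamma}
\Gamma=I_0-\frac D2\log(G_N\La)+\frac{B_E}2\log\frac\La{\mu^2}+\frac B2\log\frac{A\La}{\mu^2}
-\frac12\,\zeta'(0)-\log c_\cM\,.
\end{equation}
The Appendix gives $\zeta'(0)$, in Eqs.~(\ref{zp1}) and (\ref{zp2}), and shows that
\begin{align}
B_{S^4}&=\frac{29}{90}-x+\frac34\,x^2\,,\qquad\qquad
B_{\CP}=\frac{31}{120}-\frac34\,x+\frac9{16}\,x^2\,,\label{BSC}\\
B_{S^2\times S^2}&=\frac{(1-b)(1+\tau)}4\,(x-2)^2+\left(2\tau-\frac23\right)x-\frac{79}{45}+\frac{8b}{15(1-b)}\,,
\qquad \tau=(1-b)\,\frac{\operatorname{artanh}\sqrt b}{\sqrt b}\,.\label{BN}
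\end{align}
The coefficient of the logarithmic divergence, $B_E+B$, is thus a transcendental function of the
coupling on the Nariai instanton. As $b\to1$ at fixed $\nu=M_*/a\La$,
\begin{equation}
B_{S^2\times S^2}\sim\frac1{1-b}\left(\frac{\nu^2}4-\frac{2\nu}3+\frac8{15}\right).
\end{equation}
The bracket is positive for every real $\nu$, so the one-loop correction always blows up at the
critical coupling.

These formulas can be checked in three ways. At $b=0$, Eq.~(\ref{BN}) reduces to the heat kernel
coefficient $\frac{11}{45}-\frac23x+\frac12x^2$ of a free scalar. On the constant mode
$K=\frac12V^2U''$, as (\ref{I0}) requires, and on $S^4$ both this value and the coefficient $A$ agree
with the cosmological equations of Ref.~\cite{PSTV}.

The third check relates the three manifolds. Expand $B/v$ in $f'^2$ at fixed $M$, with $a=\La=1$. By
locality, the coefficients of $f'^2M^2$ and $f'^2M$ are curvature invariants of degree two and three.
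On a symmetric Einstein four-manifold the cubic Weyl invariant is proportional to $\La$ times the
quadratic one, by the Weitzenb\"ock formula \cite{Der}. Both coefficients must therefore be affine in
$\gamma$. For $\gamma=\frac83,\frac{16}3,8$, Eqs.~(\ref{BSC}) and (\ref{BN}) give
\begin{equation}
f'^2M^2:\quad-\frac83\,,\ \ 0\,,\ \ \frac83\,;\qquad\qquad
f'^2M:\quad-\frac{16}9\,,\ \ -\frac{128}9\,,\ \ -\frac{240}9\,.
\end{equation}
Both are arithmetic progressions, as required.

We can now compare with Ref.~\cite{CENOZ}. The on-shell scalar operator given there is $\Delta+M$,
which is (\ref{KS}) with $a=1$ and $f'=0$. The terms in $f'$ do not cancel on shell. They change both
the kinetic coefficient and the mass, and the stability condition $M>0$ has to be replaced by
$M_*>0$. This reverses the verdict on the two potentials found to be stable there, both with
$f=\phi$. For $V=V_0e^{q\phi}$ one has $M_*=-q^2V/2<0$. For the massive model (\ref{nl}),
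Eq.~(\ref{bg}) gives
\begin{equation}
\La-\La_0=\frac{\gamma^2\La^4}{8am^2}\,,\qquad M_*=am^2\left(\frac{4\La_0}\La-3\right).
\end{equation}
Without a bare cosmological constant $M_*=-3am^2$ is negative. A branch with $M_*>0$ exists precisely
when $0<\La_0<\frac34(2am^2/\gamma^2)^{1/3}$.

For $\La_0=0$ the negative modes are easily listed. On $S^4$ one has $M_*=-\frac83\La^3$, so the
$l=1$ eigenvalue is positive and $n=1$. On $S^2\times S^2$ one has $b=2(m^4/a)^{1/3}$, so the
one-loop calculation requires $a>8m^4$, and
\begin{equation}
\frac K{a\La}=(1-b)\frac\la\La-3b+4b\,\frac Q\La\,.
\end{equation}
If $l_1,l_2\ge1$, then $(\la_1-2\La)(\la_2-2\La)\geq0$, which says that $Q\ge2\La$. These modes and
those with $\la=2\La$ are therefore positive. We are left with
\begin{equation}
n=1+2\sum_{\substack{l\ge2\\ l(l+1)<3b/(1-b)}}(2l+1)\,.
\end{equation}
This equals $1$ for $b<2/3$ and grows without bound as $b\to1$.

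\section{Coupled perturbations of the Nariai space-time}

The identities of Sect.~\ref{mix} are local, so they also hold on $dS_2\times S^2$, with
$\Delta=-\Box$. In de Donder gauge the equations following from (\ref{I2}) are
\begin{equation}
(a\Delta+M)\varphi+\tfrac12f'J^\dagger h=0\,,\qquad
(\Delta_L-2\La)h=-2f'\bar J\varphi\,,\qquad \bar J=J-\tfrac12\,g\tr J\,.
\end{equation}
We apply $\Delta-2\La$ to the first equation and use (\ref{inter}) and $J^\dagger\bar J=N$. This
gives a gauge-invariant equation of fourth order,
\begin{equation}\label{master}
\left[(\Delta-2\La)(a\Delta+M)-f'^2N\right]\varphi=0\,,
\end{equation}
where $\la_1,\la_2$ in $N$ now stand for the operators on the two factors. Conversely, a solution of
(\ref{master}) with $\Delta\varphi=\la\varphi$ and $\la\ne2\La$ gives a solution of the full system,
with $h=-2f'\bar J\varphi/(\la-2\La)$.

Take a multipole $l\geq2$ on $S^2$, and put $j=l(l+1)$, $\beta=4b/(1-b)$ and $\la_1=-\La y$. Then
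$\La y$ is a squared mass on $dS_2$, and (\ref{master}) becomes
\begin{equation}\label{quad}
y^2-\left[(2+\beta)j+x-2\right]y+(j-2)(j+x)=0\,.
\end{equation}
For $0<b<1$ the left-hand side is $-\beta j(j-2)<0$ at $y=j-2$. There are thus two real roots, with
$y_-<j-2<y_+$. The standard quasinormal spectrum of a massive field on $dS_2$ then gives
\begin{equation}
\omega=-i\sqrt\La\left(k+\frac12\pm\sqrt{\frac14-y}\,\right),\qquad y\in\{y_-,y_+\}\,,\qquad k=0,1,2,\dots
\end{equation}
The odd-parity graviton does not couple to $\varphi$ and keeps the Einstein value $y=j-2$.

A growing mode exists exactly when $y_-<0$, that is, when $j+x<0$. For $l_2=l$ the Euclidean
eigenvalues factorize as
\begin{equation}
\hat K=\frac{(\la_1/\La+y_+)(\la_1/\La+y_-)}{\la_1/\La+j-2}\,.
\end{equation}
The negative modes in this sector are therefore those of a two-dimensional scalar of squared mass
$\La y_-$. This is the relation between the phase and physical instabilities found for Einstein
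gravity in Ref.~\cite{IMS}.

At large $l$ the two roots behave as $y\simeq j\,(1\pm\sqrt b)/(1\mp\sqrt b)$. For $b>1$ both are
negative, and the growth rates increase without bound with $l$. The Euclidean critical coupling is
thus also the threshold of a Lorentzian gradient instability. The leading part of (\ref{master}) is
an instance of the quartic characteristic polynomial of Ref.~\cite{Reall}. Loss of hyperbolicity at
strong coupling is also known for asymptotically flat black holes in this theory (see
Ref.~\cite{RGS} and references therein).

\section{Other non-local GB models}

The operator $\Sigma$ depends only on the geometry, so the same calculation applies to a wider class
of actions. Let us first replace $[a(\Delta+m^2)]^{-1}$ in (\ref{nl}) by a real form factor
${\cal F}(\Delta)$, finite and non-zero on the spectrum. The local action then contains
$\phi\,{\cal F}(\Delta)^{-1}\phi$. Constants are eigenfunctions of $\Delta$ for every metric, so
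\begin{equation}
\int d^4x\sqrt g\,\phi\,{\cal F}(\Delta)^{-1}\phi=
\int d^4x\sqrt g\,\left[\frac{\phi_0^2+2\phi_0\varphi}{{\cal F}(0)}+\varphi\,{\cal F}(\Delta)^{-1}\varphi\right]
\end{equation}
holds exactly. The backgrounds are those of the massive model with $am^2=1/{\cal F}(0)$, and
$K={\cal F}(\Delta)^{-1}-\Sigma$. The Gaussian integral over $\phi$ at fixed metric produces the
non-local action and a factor $\Det{\cal F}^{1/2}$. If one quantizes the non-local action itself,
integrating only over metrics, this factor is absent. In place of (\ref{fact}) one then has
\begin{equation}
Z_{\rm nl}=e^{-I_0}\,Z_E\,\Det\left[1-{\cal F}(\Delta)\,\Sigma\right]^{-1/2}.
\end{equation}

For several scalars with constant backgrounds, the source in (\ref{I2}) is
$J(f_{,\alpha}\varphi^\alpha)$. The operator $K$ becomes the matrix
\begin{equation}
K_{\alpha\beta}=a_{\alpha\beta}\,\Delta+M_{\alpha\beta}-f_{,\alpha}f_{,\beta}\,\Sigma\,,\qquad
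M_{\alpha\beta}=\tfrac12\left(V_{,\alpha\beta}-f_{,\alpha\beta}\,\cG\right),
\end{equation}
where the kinetic matrix $a_{\alpha\beta}$ may be degenerate. This covers the constant-field solutions
of the three-scalar model of Ref.~\cite{CENOZ}. In our conventions its Lagrangian is
\begin{equation}
-R+a\,g^{ij}\partial_i\phi\,\partial_j\phi+V(\phi)-\phi F(\eta)+\xi(\eta-\cG)\,,
\end{equation}
which for a quadratic potential localizes $F(\cG)(\Delta+m^2)^{-1}F(\cG)$. The background satisfies
$\eta=\cG$, $\xi=\phi_0F'$, $V'=F$ and $2\La=V-\phi_0F+\xi\eta$. In the basis $(\phi,\eta,\xi)$,
\begin{equation}
K=\begin{pmatrix}a\Delta+\frac12V''&-\frac12F'&0\\[2pt]-\frac12F'&-\frac12\phi_0F''&\frac12\\[2pt]0&\frac12&-\Sigma\end{pmatrix},
\qquad
-4\det K=\left(a\Delta+\tfrac12V''\right)\left(1-2\phi_0F''\Sigma\right)-F'^2\,\Sigma\,.
\end{equation}
Up to an ultralocal factor, the last expression replaces $K$ in the determinant of (\ref{fact}).

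Suppose that $\phi_0F''\ne0$. On $S^4$, where $\Sigma=-\frac83\La^2(\Delta-\frac43\La)$, this
expression is quadratic in $\Delta$ and gives two determinants of Laplace type. On $\CP$ it is at
most linear in $\Delta$, apart from the $l=1$ modes. On $S^2\times S^2$ its leading term is
$-16a\phi_0F''\La^2(\la_1-\la_2)^2$, which vanishes along $\la_1=\la_2$. These models therefore fail
to be elliptic on the Nariai instanton for every non-zero value of $\phi_0F''$.

\section{Discussion and conclusions}

We have reduced the one-loop problem of scalar-GB and non-local GB gravity, on every simply connected
homogeneous instanton with $\La>0$, to that of Einstein gravity and one explicit operator. The mixing
acts differently on the three manifolds. It increases the kinetic coefficient of the scalar on $S^4$
and leaves it unchanged on $\CP$. On $S^2\times S^2$ it lowers the coefficient by an amount which
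depends on direction. As a consequence, a model which is well behaved on de Sitter space can have a
Nariai instanton with infinitely many negative modes. This is avoided when $a>8f'^2\La^2$.

When this inequality holds and $M_*>0$ on both manifolds, the ratio $Z[S^2\times S^2]/Z[S^4]$ has the
same phase as in Einstein gravity, and its modulus follows from (\ref{Gamma}). This ratio enters the
black hole nucleation rate of Ref.~\cite{VW}. How it is to be converted into a rate is discussed in
Refs.~\cite{ST,STW}, and our results do not depend on that question.

There are three limitations. The effective action is computed on shell, so we draw no conclusion
about the cosmological constant induced off shell. The theory is not renormalizable, so the finite
part of $\Gamma$ is defined only up to local terms; a different regulator, or the multiplicative
anomaly \cite{EVZ}, changes such terms but not the spectrum of $K$ or the number $n$. Finally, the
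de Sitter solutions with a time-dependent scalar in the massless model \cite{CENO} are not covered.
That model has no smooth compact saddle with non-zero Euler number, since its scalar equation implies
$\int\sqrt g\,\cG=0$, and it calls for a Lorentzian treatment.

\appendix

\section{Zeta function of the operator $K$}

We set $\La=1$. On $S^4$ and $\CP$, apart from the $l=1$ modes of the latter, the eigenvalues are
$\hat K=c\,(u^2-\alpha)$, with $u=l+u_0$ and $d=c_1u+c_3u^3$. The constants are
\begin{equation}
(c,u_0,\alpha,c_1,c_3)=\left(\tfrac13,\tfrac32,\tfrac94-3x,-\tfrac1{12},\tfrac13\right)\ \text{on }S^4\,,\qquad
\left(\tfrac23,1,1-\tfrac32x,0,1\right)\ \text{on }\CP\,.
\end{equation}
We use the standard binomial method, as in Ref.~\cite{CENOZ}. Subtract from $|1-\alpha/u^2|^{-s}$ the
terms $1+s\alpha/u^2+s(s+1)\alpha^2/2u^4$. The remaining sum converges near $s=0$ and vanishes there.
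The subtracted terms give Hurwitz functions, with $\zeta_H(1+2s,u_0)=1/2s-\Psi(u_0)+O(s)$ and $\Psi$
the digamma function. Thus
\begin{equation}
B=c_1\zeta_H(-1,u_0)+c_3\zeta_H(-3,u_0)+\tfrac12c_1\alpha+\tfrac14c_3\alpha^2\,,
\end{equation}
which is (\ref{BSC}), and
\begin{align}\label{zp1}
\zeta'(0)={}&-B\log c+2c_1\zeta_H'(-1,u_0)+2c_3\zeta_H'(-3,u_0)
+\alpha\left[c_3\zeta_H(-1,u_0)-c_1\Psi(u_0)\right]\nonumber\\
&+\frac{\alpha^2}2\left[c_1\zeta_H(3,u_0)+c_3\left(\tfrac12-\Psi(u_0)\right)\right]
-\sum_{l\geq0}d\left[\log\left|1-\frac\alpha{u^2}\right|+\frac\alpha{u^2}+\frac{\alpha^2}{2u^4}\right].
\end{align}
On $\CP$ the eight shifted modes add $-8\log|(2+x+2b)/(2+x)|$ to $\zeta'(0)$ and leave $B$ unchanged.

On $S^2\times S^2$ we have $\hat K=\la+x+\beta Q$, and a different method is needed. Put
$z=\la_1/\la$, and let a prime on a sum exclude the constant mode. For $\Phi$ smooth on $[0,1]$,
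define
\begin{equation}
\zeta_\Phi(s)={\sum}'d\;\la^{-s}\,\Phi(z)\,.
\end{equation}
We first show that $\zeta_\Phi$ continues to ${\rm Re}\,s>-1$, with polynomial growth in
${\rm Im}\,s$ and at most simple poles at $s=2,1,0$, whose residues are respectively
\begin{equation}\label{res}
\int_0^1\Phi\,dz\,,\qquad\frac{\Phi(0)+\Phi(1)}3\,,\qquad\frac{\Phi'(1)-\Phi'(0)}{15}\,.
\end{equation}
The midpoint Euler-Maclaurin formula in $u=l+\frac12$ gives, for a smooth decaying function $q$,
\begin{align}
\sum_l(2l+1)\,q\big(l(l+1)\big)
&=\int_{-1/4}^\infty q\,d\la+\tfrac1{12}\,q(-\tfrac14)-\tfrac7{480}\,q'(-\tfrac14)+\dots\nonumber\\
&=\int_0^\infty q\,d\la+\tfrac13\,q(0)-\tfrac1{15}\,q'(0)+\dots\label{EM}
\end{align}
The omitted terms are of two kinds. There are finitely many boundary terms, involving at least two
derivatives of $q$ on $[-\frac14,0]$. There is also an integral remainder, involving a
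$u$-derivative of as high an order as we wish.

Extend $\Phi$ smoothly beyond $[0,1]$, and multiply $\la^{-s}\Phi(z)$ by a smooth cutoff which is $0$
for $\la<1$ and $1$ for $\la>\frac32$. This does not change the sum. Now apply (\ref{EM}) in both
variables. Each $\la_i$-derivative gains a factor $\la^{-1}$ and each $u$-derivative a factor
$\la^{-1/2}$. The omitted terms are therefore holomorphic for ${\rm Re}\,s>-1$ and polynomially
bounded, and the corner terms vanish because of the cutoff. The double integral gives the pole at
$s=2$. On the edge $\la_2=0$, the last two terms of (\ref{EM}) give
\begin{equation}
\tfrac13\,\Phi(1)\,\la_1^{-s}+\tfrac1{15}\left[s\,\Phi(1)+\Phi'(1)\right]\la_1^{-s-1},
\end{equation}
to be integrated over large $\la_1$. The other edge is obtained by $z\to1-z$. This proves
(\ref{res}). The argument also applies when $\Phi$ depends holomorphically on $s$.

For $\la>0$ let $X=\log(|\hat K|/\la)$, and put $w=z(1-z)$ and $\kappa=1+\beta w$. Uniformly in $z$,
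\begin{equation}
X=X_0+\frac{X_1}\la+\frac{X_2}{\la^2}+O(\la^{-3})\,,\qquad
X_0=\log\kappa\,,\quad X_1=\frac{x+2\beta w}\kappa\,,\quad X_2=\frac{4\beta w}\kappa-\frac{X_1^2}2\,.
\end{equation}
Since $\kappa=[1-b(2z-1)^2]/(1-b)$, the integrals we need are elementary:
\begin{equation}
\int_0^1\frac{dz}\kappa=\tau\,,\qquad\int_0^1\frac{dz}{\kappa^2}=\frac{(1-b)(1+\tau)}2\,,\qquad
\int_0^1\log\kappa\,dz=\frac{2\tau}{1-b}-2\,.
\end{equation}
Define $W_k(s)=\sum'd\,\la^{-s}X^k$. By (\ref{res}), the residues of $W_1$ at $s=2,1,0$ are
\begin{gather}
r_2=\frac{2\tau}{1-b}-2\,,\qquad r_1=2+(x-2)\tau\,,\nonumber\\
r_0=\int_0^1X_2\,dz+\frac{2x}3-\frac{2\beta}{15}
=2-2x\tau-\frac{(1-b)(1+\tau)}4(x-2)^2+\frac{2x}3-\frac{2\beta}{15}\,.
\end{gather}
Because $X_0$ vanishes at $z=0,1$, the residue of $W_2$ at $s=0$ is $\int_0^1(X_1^2+2X_0X_2)\,dz$.

Next we expand $|\hat K|^{-s}=\la^{-s}e^{-sX}$ to second order in $sX$. The remainder is $s^3$ times
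a function with an expansion of the same type as $X$, so its sum is $O(s^2)$. Hence
\begin{equation}
\zeta(s)=|x|^{-s}+\zeta_\Delta(s)-sW_1(s)+\tfrac12s^2W_2(s)+O(s^2)\,,\qquad
\zeta_\Delta(s)={\sum}'d\,\la^{-s}.
\end{equation}
By (\ref{EM}) the heat trace on $S^2$ is $\epsilon^{-1}+\frac13+\frac1{15}\epsilon+\dots$, and
squaring it gives $1+\zeta_\Delta(0)=\frac{11}{45}$. Therefore $B=\frac{11}{45}-r_0$, which is
(\ref{BN}).

The derivative at $s=0$ involves the finite part of $W_1$. To obtain it, write
$\sum'd\,e^{-\epsilon\la}X$ as the inverse Mellin transform of $\Gamma(s)W_1(s)$ and move the contour
past $s=2,1,0$. With $\gamma_E$ the Euler constant, the result is
\begin{align}\label{zp2}
-\zeta'(0)={}&\log|x|-\zeta_\Delta'(0)-\frac12\int_0^1\left(X_1^2+2X_0X_2\right)dz\nonumber\\
&+\lim_{\epsilon\to0}\left[{\sum}'d\,e^{-\epsilon\la}\log\frac{|\hat K|}\la
-\frac{r_2}{\epsilon^2}-\frac{r_1}\epsilon+r_0\,(\log\epsilon+\gamma_E)\right].
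\end{align}
The number $\zeta'_\Delta(0)$ does not depend on the couplings and can be absorbed into $c_\cM$.

\end{document}
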